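# Swapping two tensor factors: a short proof of the Gorenstein analogue of Foxby's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura proved that a commutative noetherian local ring is Gorenstein if it admits a complex whose depth, Gorenstein flat dimension and Gorenstein injective dimension are all finite. We give a short proof from the definitions, with no dualizing complex and no change of rings. The main step is to interchange the two factors of $E\otimes^{\mathbf L}_R E$, where $E$ is the injective hull of the residue field, and apply the Künneth formula. The same proof gives a stronger statement about morphisms.

## 1. Introduction

Throughout, $(R,\mathfrak m,k)$ is a commutative noetherian local ring.

**Known results.** Foxby [F] proved that $R$ is Gorenstein if it admits a complex of finite depth, finite flat dimension and finite injective dimension. Christensen, Foxby and Holm [CFH1, Question 4.29] asked whether, for modules, the two dimensions can be replaced by their Gorenstein versions. They showed that either one can be replaced. Azerêdo, Miranda-Neto and Souza answered the question when $R$ is Cohen–Macaulay and the module $M$ satisfies $M\ne\mathfrak mM$; see the account in [K, §1]. Kimura then settled it in general.

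**Theorem A** (Kimura [K, Theorem 1.2]). *If there is an $R$-complex $X$ with $\operatorname{depth}_RX<\infty$, $\operatorname{Gfd}_RX<\infty$ and $\operatorname{Gid}_RX<\infty$, then $R$ is Gorenstein.*

Kimura's proof is the only earlier one I know. It has three stages.

1. The hypotheses are transferred to $\widehat R$, which has a dualizing complex. This uses results from [CFH2] on Gorenstein dimensions under derived torsion and derived completion.
2. A Tor module is shown to vanish for the Auslander transpose of a syzygy of the dualizing complex. This uses two truncations and the description in [CFrH] of finite Gorenstein dimensions by Auslander and Bass classes.
3. A new freeness criterion, proved by induction, shows that this syzygy is free.

**What is new.** We give a proof that needs none of these stages and quotes no theorem about Gorenstein dimensions. With no extra work, it yields the following stronger result.

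**Theorem B.** *Let $f\colon X\to Y$ be a morphism in the derived category of $R$, where $\operatorname{Gid}_RX<\infty$ and $\operatorname{Gfd}_RY<\infty$. If the induced map $\operatorname{Tor}^R_*(k,X)\to\operatorname{Tor}^R_*(k,Y)$ is nonzero, then $R$ is Gorenstein.*

Theorem A follows by taking $f=1_X$. The new ingredient is Lemma 1. It adapts the familiar observation that the swap on the tensor square of a nonzero vector space is a scalar only in dimension one.

Lemma 2 checks the hypotheses of Lemma 1 by dimension shifting. It is modelled on one direction of [CFrH, Theorems 4.1 and 4.4], with the injective hull of $k$ in place of a dualizing complex. The corresponding adjunction was studied by Frankild and Jørgensen [FJ]. Both lemmas are proved in full.

## 2. Conventions

Complexes are indexed homologically, and $\mathsf D(R)$ is the derived category. Between objects or morphisms of $\mathsf D(R)$, **an unadorned $\otimes$ denotes the derived tensor product**. The ordinary one is written $\otimes_R$.

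A module is *Gorenstein flat* if it is a module of cycles in an exact complex of flat modules that stays exact under $I\otimes_R-$ for every injective module $I$. It is *Gorenstein injective* if it is a module of cycles in an exact complex of injective modules that stays exact under $\operatorname{Hom}_R(I,-)$ for every injective module $I$.

As in [K], $\operatorname{Gfd}_RX<\infty$ means that $X$ is isomorphic in $\mathsf D(R)$ to a bounded complex of Gorenstein flat modules. The condition $\operatorname{Gid}_RX<\infty$ is defined likewise with Gorenstein injective modules. If $\operatorname{depth}_RX<\infty$, then by definition $\operatorname{RHom}(k,X)\neq0$.

Let $E$ be the injective hull of $k$, and put $M^\vee=\operatorname{Hom}_R(M,E)$. Let $K$ be the Koszul complex on $e$ elements that generate $\mathfrak m$. Recall that $\mathfrak m$ annihilates $H(K\otimes_RM)$ for every module $M$. In particular, $H(K)$ is a finite-dimensional $k$-vector space.

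Put
$$h(X)=H(k\otimes X)=\operatorname{Tor}^R_*(k,X),$$
and write $f_*=h(f)$. The Künneth formula over $k$ gives a natural isomorphism
$$h(A\otimes B)\cong h(A)\otimes_kh(B).$$
Under it, the symmetry $A\otimes B\cong B\otimes A$ acts on homogeneous elements by $a\otimes b\mapsto\pm\, b\otimes a$.

For a complex $C$, the functor $C\otimes-$ is left adjoint to $\operatorname{RHom}(C,-)$. We denote the unit and counit by
$$\eta_Y\colon Y\to\operatorname{RHom}(C,C\otimes Y),\qquad \varepsilon_Y\colon C\otimes\operatorname{RHom}(C,Y)\to Y.$$

## 3. The swap

**Lemma 1.** *Let $g\colon C\otimes W\to Y$ be a morphism in $\mathsf D(R)$. If $\eta_Y$ is invertible and $g_*\ne0$, then $\dim_kh(C)=1$.*

*Proof.* Since $\eta_Y$ is invertible, adjunction shows that for every $Z$ the map
$$\operatorname{Hom}_{\mathsf D(R)}(Z,Y)\longrightarrow\operatorname{Hom}_{\mathsf D(R)}(C\otimes Z,\,C\otimes Y),\qquad t\mapsto1_C\otimes t,$$
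is bijective. Let $\tau$ interchange the factors of $C\otimes C$. The composite
$$C\otimes C\otimes W\xrightarrow{\ \tau\otimes1\ }C\otimes C\otimes W\xrightarrow{\ 1\otimes g\ }C\otimes Y$$
therefore equals $1_C\otimes t$ for some $t\colon C\otimes W\to Y$. Apply $h$ and evaluate at $v\otimes u\otimes w$, where $u,v\in h(C)$ and $w\in h(W)$ are homogeneous. This gives
$$\pm\,u\otimes g_*(v\otimes w)=v\otimes t_*(u\otimes w)\qquad\text{in }h(C)\otimes_kh(Y).$$
Fix $v$ and $w$ with $g_*(v\otimes w)\neq0$. The equation forces every homogeneous $u$ to be a scalar multiple of $v$. Hence $h(C)=kv$. ∎

## 4. The unit and counit for $E$

In this section, $\eta$ and $\varepsilon$ are taken with respect to $C=E$.

**Lemma 2.** *If $\operatorname{Gfd}_RX<\infty$, then $\eta_{K\otimes X}$ is invertible. If $\operatorname{Gid}_RX<\infty$, then $\varepsilon_{K\otimes X}$ is invertible.*

*Proof.* Fix a free resolution $P$ of $E$. The cones of the two morphisms are
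$$
\begin{aligned}
U(X)&=\operatorname{Cone}\bigl(K\otimes_RX\to\operatorname{Hom}_R(P,\,P\otimes_RK\otimes_RX)\bigr),\\
V(X)&=\operatorname{Cone}\bigl(P\otimes_R\operatorname{Hom}_R(P,\,K\otimes_RX)\to K\otimes_RX\bigr).
\end{aligned}
$$
The functors $U$ and $V$ preserve shifts, quasi-isomorphisms and short exact sequences of complexes. By induction on the length of a bounded complex, it suffices to show that $U(G)$ is acyclic for every Gorenstein flat module $G$, and that $V(G)$ is acyclic for every Gorenstein injective module $G$.

*Step 1: $U(F)$ is acyclic if $F$ is flat.* The module $E\otimes_RF$ is injective, since for every ideal $\mathfrak a$ we have
$$\operatorname{Ext}^1_R(R/\mathfrak a,E\otimes_RF)\cong\operatorname{Ext}^1_R(R/\mathfrak a,E)\otimes_RF=0.$$
So both sides of the natural map
$$\theta_M\colon M\otimes_RF\to\operatorname{Hom}_R(M^\vee,E\otimes_RF),\qquad m\otimes x\mapsto\bigl(\varphi\mapsto\varphi(m)\otimes x\bigr),$$
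are exact functors of the module $M$. The map $\theta_k$ is bijective, because $k^\vee\cong k$ and flatness identifies the target with $k^{\vee\vee}\otimes_RF$. As $H(K)$ is a finite sum of copies of $k$, applying $\theta$ termwise to $K$ gives a quasi-isomorphism. The terms of $K$ are finite free, so this quasi-isomorphism can be rewritten as
$$K\otimes_RF\to\operatorname{Hom}_R(E,\,E\otimes_RK\otimes_RF),\qquad y\mapsto(a\mapsto a\otimes y).$$
This map represents $\eta_{K\otimes F}$, since $K\otimes_RF$ is a bounded complex of flat modules and $E\otimes_RK\otimes_RF$ is a bounded complex of injective modules.

*Step 2: $V(I)$ is acyclic if $I$ is injective.* By Matlis's structure theorem [BH, Theorem 3.2.8], $I$ is a direct sum of injective hulls $E_R(R/\mathfrak p)$ with $\mathfrak p$ prime. If $\mathfrak p\neq\mathfrak m$, then some element of $\mathfrak m$ acts invertibly on $E_R(R/\mathfrak p)$, so $K\otimes_RE_R(R/\mathfrak p)$ is acyclic. Hence $K\otimes I\cong E\otimes Z$, where $Z=K\otimes F$ for a free module $F$. Step 1 and the adjunction identity $\varepsilon_{E\otimes Z}\circ(1_E\otimes\eta_Z)=1$ show that $\varepsilon_{E\otimes Z}$ is invertible.

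*Step 3: $U(G)$ is acyclic if $G$ is Gorenstein flat.* The left half of the complex defining $G$ is a flat resolution of $G$, and it shows that $E\otimes G$ has homology only in degree $0$. Thus $K\otimes G$ and $E\otimes K\otimes G$ have no homology above degree $e$, and neither does $\operatorname{RHom}(E,E\otimes K\otimes G)$. So $H_iU(G)=0$ for $i>e+1$. This bound does not depend on $G$.

The right half gives exact sequences $0\to G^n\to F^n\to G^{n+1}\to0$, with $G^0=G$, each $F^n$ flat and each $G^n$ Gorenstein flat. By Step 1, for every $i$,
$$H_iU(G)\cong H_{i+n}U(G^n)=0\qquad\text{for }n\gg0.$$

*Step 4: $V(G)$ is acyclic if $G$ is Gorenstein injective.* The right half of the complex defining $G$ is an injective resolution of $G$, and it shows that $\operatorname{RHom}(E,G)$ has homology only in degree $0$. Thus $K\otimes G$ and
$$E\otimes\operatorname{RHom}(E,K\otimes G)\cong E\otimes K\otimes\operatorname{RHom}(E,G)$$
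have no homology in negative degrees. So $H_iV(G)=0$ for $i<0$.

The left half gives exact sequences $0\to G_{n+1}\to I_n\to G_n\to0$, with $G_0=G$, each $I_n$ injective and each $G_n$ Gorenstein injective. By Step 2, for every $i$,
$$H_iV(G)\cong H_{i-n}V(G_n)=0\qquad\text{for }n\gg0.\qquad∎$$

## 5. Proofs of the theorems

*Proof of Theorem B.* Consider the composite
$$g\colon\ E\otimes\operatorname{RHom}(E,K\otimes X)\xrightarrow{\ \varepsilon_{K\otimes X}\ }K\otimes X\xrightarrow{\ 1\otimes f\ }K\otimes Y.$$
The first arrow is invertible by Lemma 2. The second induces $1_{h(K)}\otimes f_*$, which is nonzero because $h(K)\ne0$ and $f_*\ne0$. So $g_*\neq0$.

By Lemma 2, $\eta_{K\otimes Y}$ is invertible, so Lemma 1 gives $\dim_kh(E)=1$. Since $\operatorname{Tor}_i^R(k,E)\cong\operatorname{Ext}^i_R(k,R)^\vee$, it follows that $\operatorname{Ext}_R^i(k,R)=0$ for $i\gg0$. The injective dimension of $R$ equals $\sup\{i\mid\operatorname{Ext}^i_R(k,R)\neq0\}$ by [BH, Proposition 3.1.14]. Hence $R$ is Gorenstein. ∎

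*Proof of Theorem A.* By Theorem B with $f=1_X$, it suffices to show that finite depth implies $h(X)\ne0$. This implication goes back to Foxby [F], and we include the argument.

Suppose $k\otimes X=0$. Since $H(K)$ has finite length, $K$ is built from finitely many shifts of $k$ by exact triangles, so $K\otimes X=0$. Therefore
$$0=\operatorname{RHom}(k,K\otimes X)\cong\operatorname{RHom}(\operatorname{Hom}_R(K,k),X).$$
The complex $\operatorname{Hom}_R(K,k)$ has zero differential, so it has $k$ as a direct summand. Thus $\operatorname{RHom}(k,X)=0$, contradicting $\operatorname{depth}_RX<\infty$. ∎

## 6. Consequences

1. Kimura's intermediate result [K, Theorem 2.5] replaces finite depth by two assumptions: $R$ has a dualizing complex, and $k\otimes_RH_n(X)\neq0$ for the least $n$ with $H_n(X)\ne0$. This last module is $\operatorname{Tor}^R_n(k,X)$, so Theorem B contains that result too.

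2. Suppose $R$ is not Gorenstein, and let $M$ and $N$ be modules with $\operatorname{Gid}_RM<\infty$ and $\operatorname{Gfd}_RN<\infty$. Then every homomorphism $M\to N$ has image in $\mathfrak mN$. This is Theorem B in degree $0$.

3. Let $C$ be a complex with bounded, finitely generated homology, such as a semidualizing complex. Suppose the unit and counit for $C$ are both invertible at some complex $X$ of finite depth. Lemma 1 with $g=\varepsilon_X$ shows that the minimal free resolution of $C$ has total rank one. Hence $C$ is isomorphic to a shift of $R$.
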